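\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\bB}{\mb B}
\newcommand{\bG}{\mb G}
\newcommand{\bI}{\mb I}
\newcommand{\bM}{\mb M}
\newcommand{\bQ}{\mb Q}
\newcommand{\bR}{\mb R}
\newcommand{\bs}{\mb S}
\newcommand{\bX}{\mb X}
\newcommand{\bY}{\mb Y}
\newcommand{\br}{\mb r}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that general sample covariance matrices have no eigenvalues outside the limiting support}
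\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bs_n=\frac1n\bB_n\bX_n\bX_n^*\bB_n^*$, where $\bB_n$ is a deterministic $p\times m$ matrix of bounded norm, $m\le\infty$, $p/n\to c\in(0,\infty)$, and the entries of $\bX_n$ are i.i.d., standardized, and have $6+\delta$ moments. A theorem of Y.~Yin states that, almost surely, a closed interval inside a gap of the deformed Marchenko--Pastur laws $F^{c_n,H_n}$ is eventually free of eigenvalues of $\bs_n$. We give a short proof. Starting from the deterministic equivalent of the resolvent, we insert the observations one at a time and show that one convex potential grows in mean by a factor $1+O(1/n)$ at each step. The proof needs no truncation of $\bX_n$, no preliminary bound on $\|\bs_n\|$, no stability analysis of the Marchenko--Pastur equation, and no Gaussian or free model.
\end{abstract}

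\section{Introduction}

\subsection{Background and motivation}

When dimension and sample size grow proportionally, the empirical spectral distribution of a sample covariance matrix approaches a deterministic law \citep{MP,Sil}. This says nothing about a few stray eigenvalues. \citet{BS} proved that there are none in the gaps of the law when the observations are $\bS^{1/2}\mb x_k$ and the $\mb x_k$ have i.i.d.\ coordinates. \citet{Yin} extended the result to observations $\bB\mb x_k$, where $\bB$ may have arbitrarily many columns, as happens for linear processes.

Both proofs detect an eigenvalue through its contribution to the Stieltjes transform at height $v$, which has order $1/(nv)$. The transform must therefore be computed with error $o(1/(nv))$. This takes a truncation, a norm bound, a preliminary rate obtained from the stability of the limiting equation, and then separate refined estimates of the fluctuation and of the mean.

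Two other approaches to spectral gaps have been developed. Local laws give much finer information under stronger tail assumptions \citep{KY}. In particular, \citet{FMPW} exclude outliers for observations with dependent coordinates; see also \citet{MM}. They assume that quadratic forms concentrate with probability $1-O(n^{-D})$ for every $D$, which $6+\delta$ moments do not ensure. The second approach compares a sum of independent matrices with a Gaussian matrix \citep{BvH}, and the Gaussian matrix with a free operator \citep{BBvH}. \citet{Tropp} has given a more elementary proof of the first comparison. These theorems are very general, but a complete proof along this route contains both comparisons, a truncation, and the identification of the spectrum of the free model.

Our purpose is to give a direct proof, whose only probabilistic inputs are two classical scalar inequalities. Several of its ideas come from earlier work. Adding one observation at a time and following characteristics goes back to \citet{MP}. That resolvents are approximate martingales along characteristics was used for Wigner matrices by \citet{vSW}, and a continuous characteristic flow for covariance matrices appears in \citet{MM}. Potentials under rank-one updates are the basis of the barrier method of \citet{BSS}, which \citet{SV} and \citet{CT} applied to the two extreme eigenvalues of isotropic samples. Detecting the spectrum by a high moment of the resolvent is taken from \citet{BBvH} and \citet{BvH}. The scheme closest to ours is that of \citet{WLZ}, who replace a free model piece by piece with actual matrices while monitoring such potentials.

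What we add is the following combination. Each observation is exchanged, in the manner of Lindeberg, for a deterministic \emph{complex} multiple of the population covariance matrix. The resolvent moment and the error in one normalized trace are placed in a single convex potential. In a gap, this potential satisfies a closed linear inequality, from which the theorem follows at once.

\subsection{The model and main results}

We study $\bs_n=\frac1n\bB_n\bX_n\bX_n^*\bB_n^*$ under the assumptions of \citet{Yin}.
\begin{itemize}
\item[(a)] The entries $x_{jk}$ of the $m\times n$ matrix $\bX_n$ are complex and i.i.d., with $\E x_{jk}=0$ and $\E|x_{jk}|^2=1$. There is no restriction on $m=m(n)\le\infty$.
\item[(b)] The $p\times m$ matrix $\bB_n$ is deterministic, and $\bS_p=\bB_n\bB_n^*$ satisfies $\sup_n\|\bS_p\|<\infty$.
\item[(c)] The empirical spectral distribution $H_n$ of $\bS_p$ converges weakly to a probability distribution.
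\item[(d)] $c_n=p/n\to c\in(0,\infty)$.
\item[(e)] $\E|x_{jk}|^{6+\delta}\le\mu$ for constants $\delta\in(0,1)$ and $\mu<\infty$.
\end{itemize}
Let $F^{c_n,H_n}$ be the probability measure on $[0,\infty)$ whose Stieltjes transform $\underline m(z)=\int(\lambda-z)^{-1}dF^{c_n,H_n}(\lambda)$ satisfies
\begin{equation}\label{mp}
z=-\frac1{\underline m(z)}+c_n\int\frac{t\,dH_n(t)}{1+t\underline m(z)},\qquad z\in\mathbb C^+ .
\end{equation}

\begin{thm}[\citealp{Yin}]\label{main}
Assume (a)--(e) and
\begin{itemize}
\item[(f)] $0<a\le b<\infty$, and for some $\varepsilon\in(0,a)$ the interval $(a-\varepsilon,b+\varepsilon)$ is disjoint from $\supp F^{c_n,H_n}$ for all large $n$.
\end{itemize}
Then, with probability one, $\bs_n$ has no eigenvalue in $[a,b]$ for all large $n$.
\end{thm}

We shall prove the quantitative statement that, for large $n$,
\begin{equation}\label{rate}
\Prob\big(\bs_n\text{ has an eigenvalue in }[a,b]\big)\le Cn^{-1-3\delta/50}.
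\end{equation}
The theorem follows by the Borel--Cantelli lemma, whatever the joint law of $\bX_1,\bX_2,\dots$.

\begin{remark}
The open interval around $[a,b]$ is stated in the abstract of \citet{Yin} and used in the proof there, although the displayed condition (f) omits it. It cannot be dropped. For complex Gaussian entries, $p=m=n$ and $\bS_p=(1-1/n)\bI$, the support $[0,4-4/n]$ misses $[4,5]$. Yet by the Tracy--Widom limit \citep{Joh}, the largest eigenvalue lies in $[4,5]$ with probability bounded away from zero.
\end{remark}

By scaling, \eqref{rate} also covers $b=\infty$, and so recovers the extension of the Bai--Yin law in \citet{Yin}.

\begin{thm}\label{edge}
Under (a)--(e), almost surely,
\[
\limsup_{n\to\infty}\|\bs_n\|\le\limsup_{n\to\infty}\ \sup\big(\supp F^{c_n,H_n}\big).
\]
If $\bS_p=\bI$, then $\|\bs_n\|\to(1+\sqrt c)^2$ almost surely.
\end{thm}

Section~\ref{proofs} proves the two theorems, and Section~\ref{aux} contains the auxiliary lemmas. We write $\|\cdot\|$ for the spectral norm. The constants $C$ may change from line to line. They, and the size of $n$ needed for our estimates, depend only on $a,b,\varepsilon,\delta,\mu$ and on upper bounds for $c_n$ and $\|\bS_p\|$.

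\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Write $\bS=\bS_p$, $F=F^{c_n,H_n}$ and $\br_k=n^{-1/2}\bB_n\mb x_k$, where $\mb x_k$ is the $k$th column of $\bX_n$. If $m=\infty$, the series defining $\br_k$ converges almost surely and in $L^2$, because $\tr\bS<\infty$. The vectors $\br_k$ are independent, $\E\br_k\br_k^*=\bS/n$, and $\bs_n=\sum_{k=1}^n\br_k\br_k^*$. Set
\[
v=n^{-\delta/50},\qquad q=\lceil75/\delta\rceil,
\]
so that $v\to0$, $nv^4\to\infty$ and $v^{2q}\le n^{-3}$. We need two more facts about $\br=\br_k$, both from Lemma~\ref{forms}. For every deterministic unit vector $\mb w$ and matrix $\bM$,
\begin{equation}\label{input}
\E|\mb w^*\br|^4\le Cn^{-2},\qquad
\Prob\Big(\big|\br^*\bM\br-\tfrac1n\tr\bS\bM\big|>v^3\|\bM\|\Big)\le Cn^{-2}v^4 .
\end{equation}

\subsubsection{The deterministic equivalent in a gap}

For $z\in\mathbb C^+$ let
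\[
\beta=-z\underline m(z)=1-\int\frac{\lambda\,dF(\lambda)}{\lambda-z},\qquad
\bG_0=(\beta\bS-z\bI)^{-1},\qquad g=\frac1n\tr\bS\bG_0 .
\]
Note that $\Im\beta\le0$, so $\bG_0$ exists. Multiplying \eqref{mp} by $-\underline m(z)$ gives the first identity below, and $\beta\bS\bG_0=\bI+z\bG_0$ then gives the second:
\begin{equation}\label{fixed}
\beta(1+g)=1,\qquad \underline m(z)=-\frac{1-c_n}z+\frac1n\tr\bG_0 .
\end{equation}

We use a standard representation of $\bG_0$; compare \citet{HLN}. If $t_1,\dots,t_p$ are the eigenvalues of $\bS$, the normal matrix $\bG_0$ has eigenvalues $f_j(z)=(t_j\beta(z)-z)^{-1}$. Each $f_j$ maps $\mathbb C^+$ analytically into $\mathbb C^+$, and $-iyf_j(iy)\to1$ as $y\to\infty$ because $\beta(iy)\to1$. By Lemma~\ref{nev}, $f_j$ is the Stieltjes transform of a probability measure $F_j$. Now \eqref{fixed} says that $F=(1-c_n)\delta_0+\frac1n\sum_jF_j$, so no $F_j$ charges $(a-\varepsilon,b+\varepsilon)$.

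From now on, fix $z=u+iv$ with $u\in[a,b]$. Then $|\underline m|\le1/\varepsilon$, $|f_j|\le1/\varepsilon$ and $\Im f_j\le v/\varepsilon^2$. Hence
\begin{equation}\label{gap}
|\beta|\le C,\qquad\|\bG_0\|\le C,\qquad\Im g\le Cv .
\end{equation}
This is our only use of assumption (f).

\subsubsection{The interpolation and the potential}

We pass from $\bG_0$ to $\bG_n=(\bs_n-z\bI)^{-1}$ through
\[
\bG_k=\Big(\sum_{j\le k}\br_j\br_j^*+\frac{n-k}n\,\beta\bS-z\bI\Big)^{-1},\qquad0\le k\le n .
\]
Since $\Im\beta\le0$, each of these matrices has the form $\bG=(\mb T-i\mb D)^{-1}$ with $\mb T$ Hermitian and $\mb D\succeq v\bI$. Such an inverse exists and obeys the Ward identity $\Im\bG:=(\bG-\bG^*)/2i=\bG^*\mb D\bG=\bG\mb D\bG^*$. Therefore
\begin{equation}\label{ward}
\|\bG\|\le\frac1v,\qquad\bG^*\bG+\bG\bG^*\preceq\frac2v\,\Im\bG .
\end{equation}

For any $p\times p$ matrix $\bG$ define
\[
h(\bG)=\frac1{v^2}\Big(\frac1n\tr\bS\bG-g\Big),\qquad
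\Psi(\bG)=n+\tr(\bG^*\bG)^q+|h(\bG)|^{2q}.
\]
The potential $\Psi$ is a polynomial in the real and imaginary parts of the entries. It is convex, since $h$ is affine and $\tr(\bG^*\bG)^q$ is the $2q$th power of a Schatten norm. By \eqref{gap} and $h(\bG_0)=0$, we have $\Psi(\bG_0)\le Cn$. On the other hand, an eigenvalue of $\bs_n$ in $[u-v,u+v]$ forces
\[
\Psi(\bG_n)\ge\|\bG_n\|^{2q}\ge L:=(2v^2)^{-q}.
\]
We must show that the potential is unlikely to climb this high.

\subsubsection{Inserting one observation}

\begin{lemma}\label{step}
Let $n$ be large and $1\le k\le n$. Fix values of $\br_1,\dots,\br_{k-1}$ for which $\Psi(\bG_{k-1})<L$, and let $\Prob$ and $\E$ refer to $\br_k$ alone. There is an event $\Omega$ such that
\[
\Prob(\Omega^c)\le Cn^{-2}v^4,\qquad
\E\big[\Psi(\bG_k)1_\Omega\big]\le\Big(1+\frac Cn\Big)\Psi(\bG_{k-1}).
\]
\end{lemma}

\begin{proof}
Write $\br=\br_k$ and leave the $k$th summand out:
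\[
\bR=\Big(\sum_{j<k}\br_j\br_j^*+\frac{n-k}n\,\beta\bS-z\bI\Big)^{-1},\qquad h_0=h(\bR).
\]
The matrix $\bR$ does not depend on $\br$ and satisfies \eqref{ward}. Since $\bG_{k-1}^{-1}=\bR^{-1}+\beta\bS/n$ and $\bG_k^{-1}=\bR^{-1}+\br\br^*$, the resolvent identity and the Sherman--Morrison formula give
\begin{align}
\bG_{k-1}&=\bR-\bR\bD_0\bR,&\bD_0&=\frac\beta n\bS-\frac{\beta^2}{n^2}\bS\bG_{k-1}\bS,\label{old}\\
\bG_k&=\bR-\rho\,\bR\br\br^*\bR,&\rho&=\frac1{1+\br^*\bR\br}.\label{new}
\end{align}
By \eqref{old}, $\|\bG_{k-1}-\bR\|\le C/(nv^2)\le1$ and $|h(\bG_{k-1})-h_0|\le C/(nv^4)\le1$. The hypothesis $\Psi(\bG_{k-1})<L$ implies $|h(\bG_{k-1})|\le1/v$. Using also $p\le Cn\le C\Psi(\bG_{k-1})$, we obtain
\begin{equation}\label{compare}
1+|h_0|\le\frac3v,\qquad\Psi(\bR)\le C\Psi(\bG_{k-1}).
\end{equation}

\emph{Step 1: the event $\Omega$.} Put $\bQ=\bR^*\bR+\bR\bR^*$. By \eqref{ward}, \eqref{gap} and \eqref{compare},
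\begin{equation}\label{key}
\frac1n\tr\bS\bQ\le\frac2v\,\Im\Big(\frac1n\tr\bS\bR\Big)=\frac2v\,\Im(g+v^2h_0)\le C .
\end{equation}
Let $\Omega$ be the event that $|\br^*\bM\br-\frac1n\tr\bS\bM|\le v^3\|\bM\|$ for both $\bM=\bR$ and $\bM=\bQ$. By \eqref{input}, $\Prob(\Omega^c)\le Cn^{-2}v^4$. On $\Omega$, the number $\xi=\br^*\bR\br-g$ satisfies $|\xi|\le v^2(1+|h_0|)\le3v$, and $\rho=\beta/(1+\beta\xi)$ by \eqref{fixed}. Also $v^3\|\bQ\|\le2v$. Thus, on $\Omega$,
\begin{equation}\label{good}
\br^*\bQ\br\le C,\qquad|\rho|\le C,\qquad|\rho-\beta|\le Cv^2(1+|h_0|).
\end{equation}

\emph{Step 2: linearization.} The differential of $\Psi$ at $\bR$ is the real-linear map
\begin{equation}\label{diff}
\ell(\bY)=2q\,\Re\Big(\tr\big[(\bR^*\bR)^{q-1}\bR^*\bY\big]+|h_0|^{2q-2}\,\overline{h_0}\;\frac{\tr\bS\bY}{nv^2}\Big).
\end{equation}
Consider the remainder $\Psi(\bG_k)-\Psi(\bR)-\ell(\bG_k-\bR)$ on $\Omega$. By \eqref{good} and Lemma~\ref{rankone}, the term $\tr(\bG^*\bG)^q$ contributes at most
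\[
C\big(1+\br^*[(\bR^*\bR)^q+(\bR\bR^*)^q]\br\big),
\]
whose mean is at most $C(1+\frac1n\tr(\bR^*\bR)^q)\le C\Psi(\bR)/n$. Next,
\[
|h(\bG_k)-h_0|=\frac{|\rho\,\br^*\bR\bS\bR\br|}{nv^2}\le\frac{C\,\br^*\bQ\br}{nv^2}\le\frac1{\sqrt n},
\]
so by Taylor's formula the term $|h|^{2q}$ contributes at most $C(1+|h_0|^{2q})/n\le C\Psi(\bR)/n$. In view of \eqref{new},
\[
\E\big[\Psi(\bG_k)1_\Omega\big]\le\Psi(\bR)-\ell\big(\bR\,\E[\rho1_\Omega\br\br^*]\,\bR\big)+\frac Cn\Psi(\bR).
\]
Convexity and \eqref{old} give $\Psi(\bR)\le\Psi(\bG_{k-1})+\ell(\bR\bD_0\bR)$. Hence
\begin{equation}\label{linear}
\E\big[\Psi(\bG_k)1_\Omega\big]\le\Psi(\bG_{k-1})+\ell(\bR\bD\bR)+\frac Cn\Psi(\bR),
\qquad\bD:=\bD_0-\E[\rho1_\Omega\br\br^*].
\end{equation}

\emph{Step 3: the linear term.} Since $\E\br\br^*=\bS/n$,
\[
\bD=\E[\zeta\br\br^*]-\frac{\beta^2}{n^2}\bS\bG_{k-1}\bS,\qquad\zeta:=\beta-\rho1_\Omega .
\]
By \eqref{good} and the bound on $\Prob(\Omega^c)$, we have $(\E|\zeta|^2)^{1/2}\le Cv^2(1+|h_0|)$. Testing against two unit vectors and using H\"older's inequality with \eqref{input} gives $\|\E[\zeta\br\br^*]\|\le Cn^{-1}(\E|\zeta|^2)^{1/2}$. The other term of $\bD$ has norm at most $C/(n^2v)\le Cv^2/n$. Therefore
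\[
\|\bD\|\le\frac{Cv^2(1+|h_0|)}n\le\frac{Cv}n .
\]
For $\bY=\bR\bD\bR$, the two traces in \eqref{diff} are bounded as follows:
\begin{align*}
\big|\tr[(\bR^*\bR)^q\bD\bR]\big|&\le\|\bD\|\,\|\bR\|\tr(\bR^*\bR)^q\le\frac Cn\tr(\bR^*\bR)^q,\\
\frac{|\tr\bS\bR\bD\bR|}{nv^2}&\le\frac{\|\bD\|\tr\bS\bQ}{nv^2}\le\frac Cn(1+|h_0|).
\end{align*}
The second line uses the Cauchy--Schwarz inequality for $\bS^{1/2}\bR$ and $\bR\bS^{1/2}$, and then \eqref{key}. It follows that $|\ell(\bR\bD\bR)|\le C\Psi(\bR)/n$. Together with \eqref{linear} and \eqref{compare}, this proves the lemma.
\end{proof}

\subsubsection{Completing the proof of Theorem \ref{main}}

Let $Z_k=\min\{\Psi(\bG_k),L\}$. Then
\[
\E[Z_k\mid\br_1,\dots,\br_{k-1}]\le\Big(1+\frac Cn\Big)Z_{k-1}+CLn^{-2}v^4 .
\]
This is trivial when $Z_{k-1}=L$, and follows from Lemma~\ref{step} otherwise. Iterating from $Z_0\le Cn$ gives $\E Z_n\le C(n+Ln^{-1}v^4)$. As $1/L\le Cn^{-3}$, Markov's inequality yields
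\[
\Prob\big(\bs_n\text{ has an eigenvalue in }[u-v,u+v]\big)\le\frac{\E Z_n}L\le Cn^{-1}v^4,
\]
uniformly in $u\in[a,b]$. Covering $[a,b]$ by at most $C/v$ such intervals gives the bound $Cn^{-1}v^3$, which is \eqref{rate}. \qed

\subsection{Proof of Theorem \ref{edge}}

Let $a$ be any number larger than the right-hand side of the asserted inequality. For $j\ge0$, the matrix $2^{-j}\bs_n$ is our model with $2^{-j/2}\bB_n$ in place of $\bB_n$. By \eqref{mp}, its deterministic law is $F^{c_n,H_n}$ dilated by $2^{-j}$. So \eqref{rate} applies to $2^{-j}\bs_n$ and $[a,2a]$, with $\varepsilon$, $C$ and the threshold for $n$ independent of $j$. Summing over $0\le j\le3\log_2n$ and using $\E\tr\bs_n\le Cn$, we get
\[
\Prob(\|\bs_n\|\ge a)\le Cn^{-1-3\delta/50}\log n+\Prob(\tr\bs_n>an^3)\le Cn^{-1-3\delta/50}\log n .
\]
This is summable, which proves the first assertion. If $\bS_p=\bI$, the right endpoint of the support is $(1+\sqrt{c_n})^2$. The matching lower bound on $\|\bs_n\|$ follows from Lemma~\ref{bz}, whose hypothesis is Lemma~\ref{forms}(iii). \qed

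\section{List of auxiliary lemmas}\label{aux}

\subsection{Two lemmas that need proof}

\begin{lemma}\label{rankone}
Let $q\ge2$ be an integer, $\bR\in\mathbb C^{p\times p}$, $\br\in\mathbb C^p$ and $\bY=-\rho\bR\br\br^*\bR$. Suppose that $|\rho|\le K$ and $\br^*(\bR^*\bR+\bR\bR^*)\br\le K$. Then $\bG=\bR+\bY$ satisfies
\[
\tr(\bG^*\bG)^q\le\tr(\bR^*\bR)^q+2q\,\Re\tr\big[(\bR^*\bR)^{q-1}\bR^*\bY\big]
+C_{q,K}\big(1+\br^*[(\bR^*\bR)^q+(\bR\bR^*)^q]\br\big).
\]
\end{lemma}

\begin{proof}
Take a singular value decomposition $\bR=\sum_j\sigma_j\mb u_j\mb w_j^*$ and set
\[
M_e=\sum_j\sigma_j^{e+2}\big(|\mb u_j^*\br|^2+|\mb w_j^*\br|^2\big),\qquad0\le e\le N:=2q-2 .
\]
Then $M_0\le K$ and $M_N=\br^*[(\bR^*\bR)^q+(\bR\bR^*)^q]\br$. A product $\mb W$ of $e+2$ factors that are alternately $\bR$ and $\bR^*$ has the form $\sum_j\sigma_j^{e+2}\mb a_j\mb b_j^*$ with $\mb a_j,\mb b_j\in\{\mb u_j,\mb w_j\}$. So, by H\"older's inequality,
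\begin{equation}\label{word}
|\br^*\mb W\br|\le M_e\le K^{1-e/N}M_N^{e/N}.
\end{equation}

Expand $\tr[(\bR^*+\bY^*)(\bR+\bY)]^q$ into $4^q$ terms. Those with at most one factor $\bY$ or $\bY^*$ give the first two terms of the claimed bound. Take a term with $s\ge2$ such factors, and cut the trace at each occurrence of $\br\br^*$. Its modulus is $|\rho|^s\prod_{i=1}^s|\br^*\mb W_i\br|$. Here $\mb W_i$ is an alternating product of length $e_i+2$, where $e_i$ counts the factors lying between two cyclically consecutive ones among the $s$. Since $\sum_ie_i=2q-s\le N$, \eqref{word} bounds this modulus by $C_{q,K}(1+M_N)$.
\end{proof}

\begin{lemma}\label{forms}
Assume (a), (b), (d) and (e), and let $\br=n^{-1/2}\bB_n\mb x$, where $\mb x=(x_j)$ is a column of $\bX_n$. For deterministic $\mb w$ and $\bM$ with $\|\mb w\|=1$ and $\|\bM\|\le1$, and for $0<\tau\le1$,
\begin{itemize}
\item[(i)] $\E|\mb w^*\br|^4\le Cn^{-2}$;
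\item[(ii)] $\Prob\big(|\br^*\bM\br-\frac1n\tr\bS_p\bM|>\tau\big)\le Cn^{-2-\delta/2}\tau^{-7}$;
\item[(iii)] $\E|\br^*\bM\br-\frac1n\tr\bS_p\bM|^2\le C/n$.
\end{itemize}
\end{lemma}

Since $n^{-\delta/2}=v^{25}$, parts (i) and (ii) with $\tau=v^3$ give \eqref{input}.

\begin{proof}
Let first $m<\infty$, and put $s=3+\delta/2$. By Lemma~\ref{burk},
\begin{equation}\label{lin}
\Big\|\sum_j\alpha_jx_j\Big\|_{L^{2s}}^2\le C\sum_j|\alpha_j|^2
\end{equation}
for deterministic $\alpha_j$. This gives (i), because $\|\bB_n^*\mb w\|\le C$.

The matrix $(t_{jk})=\bB_n^*\bM\bB_n$ has norm at most $C$ and rank at most $p$. Hence $\sum_{j,k}|t_{jk}|^2\le Cn$ and $\sum_j|t_{jj}|^s\le Cn$. Write $n\br^*\bM\br-\tr\bS_p\bM=U+V$, where
\[
U=\sum_jt_{jj}(|x_j|^2-1),\qquad
V=\sum_j\Big(\bar x_j\sum_{k<j}t_{jk}x_k+x_j\sum_{k<j}t_{kj}\bar x_k\Big).
\]
The summands of $V$ are martingale differences. Lemma~\ref{burk}, independence and \eqref{lin} give $\|V\|_{L^{2s}}^2\le C\sum_{j,k}|t_{jk}|^2\le Cn$. As $\E|U|^2\le Cn$, part (iii) follows. Apply Markov's inequality to $V$, and Lemma~\ref{fn} to the real and imaginary parts of $U$:
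\[
\Prob(|U+V|>n\tau)\le C(n\tau^2)^{-s}+Cn(n\tau)^{-s}+4e^{-n\tau^2/C}\le Cn^{1-s}\tau^{-2s}.
\]
The last step uses $e^{-y}\le Cy^{-s}$ for $y>0$. Since $2s<7$, this proves (ii).

If $m=\infty$, apply these bounds to the first $N$ columns of $\bB_n$. The corresponding covariance matrices increase to $\bS_p$, so the constants do not depend on $N$. The corresponding vectors converge to $\br$ almost surely, and Fatou's lemma gives all three assertions.
\end{proof}

\subsection{Some existing lemmas}

\begin{lemma}[Nevanlinna; see Chapter 3 of \citealp{MS}]\label{nev}
If $f:\mathbb C^+\to\mathbb C^+$ is analytic and $-iyf(iy)\to1$ as $y\to\infty$, then $f$ is the Stieltjes transform of a unique probability measure on $\mathbb R$.
\end{lemma}

The next lemma is the square function inequality followed by the triangle inequality in $L^{l/2}$.

\begin{lemma}[\citealp{Bur}]\label{burk}
For complex martingale differences $d_j$ and $l\ge2$,
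\[
\Big\|\sum_jd_j\Big\|_{L^l}^2\le C_l\sum_j\|d_j\|_{L^l}^2 .
\]
\end{lemma}

\begin{lemma}[Fuk--Nagaev; Corollary 1.8 of \citealp{Nag}]\label{fn}
For finitely many independent centered real random variables $\xi_j$, and for $s\ge2$ and $t>0$,
\[
\Prob\Big(\Big|\sum_j\xi_j\Big|\ge t\Big)\le\frac{C_s}{t^s}\sum_j\E|\xi_j|^s+2\exp\Big(-\frac{t^2}{C_s\sum_j\E\xi_j^2}\Big).
\]
\end{lemma}

The last lemma is used only for the lower bound in Theorem~\ref{edge}.

\begin{lemma}[Isotropic case of Theorem 1.1 of \citealp{BZ}]\label{bz}
Let $p/n\to c\in(0,\infty)$, and let $\mb y_1,\dots,\mb y_n\in\mathbb C^p$ be i.i.d.\ with $\E\mb y_1\mb y_1^*=\bI$. Suppose that $\E|\mb y_1^*\bM\mb y_1-\tr\bM|^2=o(n^2)$ for every sequence of deterministic matrices $\bM$ of bounded norm. Then, almost surely, the empirical spectral distribution of $\frac1n\sum_k\mb y_k\mb y_k^*$ converges weakly to the Marchenko--Pastur law of ratio $c$, whose support has right endpoint $(1+\sqrt c)^2$.
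\end{lemma}

\end{document}
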